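\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf The exact smoothness condition in the law of the iterated logarithm for permuted lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aistleitner, Berkes and Tichy proved that $(f(n_kx))_{k\ge1}$ obeys the law of the iterated logarithm in every order of its terms, provided $f$ has bounded variation and $(n_k)$ is a lacunary sequence satisfying a Diophantine condition. We extend this to all $f\in L^2$ whose $L^2$ modulus of continuity $\omega$ satisfies $\int_0\omega(t)\,t^{-1}(\log 1/t)^{-1/2}dt<\infty$. For every modulus with a divergent integral we construct a continuous counterexample. We then give a necessary and sufficient condition for every prescribed monotone rate of $n_{k+1}/n_k\to\infty$ and every $L^p$ modulus of continuity, $2\le p\le\infty$.
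\end{abstract}

\section{Introduction}

Consider a real measurable function $f$ with
\begin{equation}\label{f}
f(x+1)=f(x),\qquad \int_0^1f(x)\,dx=0,\qquad \|f\|^2=\int_0^1f(x)^2\,dx<\infty,
\end{equation}
and positive integers $n_k$ with Hadamard gaps,
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1\qquad(k\ge1).
\end{equation}
Takahashi \cite{tak} showed that $\sum_{k\le N}f(n_kx)=O(\sqrt{N\log\log N})$ a.e.\ if $f$ is H\"older continuous. The constants in such laws depend on the arithmetic of $(n_k)$ and, as Fukuyama \cite{fu} discovered, on the order of the terms. Aistleitner, Berkes and Tichy \cite{abt} proved that both effects disappear under the following condition.
\begin{itemize}
\item[(D)] For all nonzero integers $a,b$, the number of solutions $(k,l)$ of $an_k+bn_l=c$ is bounded uniformly in $c\in\Z$. For $c=0$ only solutions with $k\ne l$ are counted.
\end{itemize}

\noindent{\bf Theorem A} (\cite[Theorem 1]{abt}). {\it Assume (\ref{f}), (\ref{had}) and {\rm(D)}, and let $f$ have bounded variation on $[0,1]$. Then every permutation $\sigma$ of $\N$ satisfies}
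\begin{equation}\label{lil}
\limsup_{N\to\infty}\frac{\sum_{k=1}^Nf(n_{\sigma(k)}x)}{\sqrt{2N\log\log N}}=\|f\|\quad\textup{a.e.}
\end{equation}

It is also shown in \cite{abt} that (D) is essentially optimal, and that it holds whenever $n_{k+1}/n_k\to\infty$. Related work treats the discrepancy of permuted sequences \cite{fm,fn} and the arithmetic condition for the natural order \cite{afp}.\\

The present paper concerns the hypothesis on $f$. For independent uniform variables in place of $n_kx$, condition (\ref{f}) alone gives (\ref{lil}). For lacunary sequences it does not even give the strong law of large numbers (Erd\H{o}s \cite{erd}; see Ho \cite{ho} for sharper examples). So some smoothness is needed, and we measure it by
$$
\omega_p(f,t)=\sup_{|u|\le t}\|f(\cdot+u)-f\|_p .
$$
In the natural order and for $n_{k+1}/n_k\to\infty$, Matsuyama and Takahashi \cite{mt} obtained the law of the iterated logarithm (LIL) under assumptions somewhat stronger than $\omega_2(f,t)=O((\log1/t)^{-\alpha})$, $\alpha>1$. Gaposhkin \cite{gap66,gap67} obtained it under
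\begin{equation}\label{gapo}
\sum_k\omega_\infty(f,n_k/n_{k+1})^2<\infty.
\end{equation}
Both results are surveyed in \cite[Section 3]{abt2}. The quantity
$$
I(\omega)=\int_0^1\frac{\omega(t)}{t\sqrt{\ln (1/t)}}\,dt
$$
is known from two neighbouring problems. Cuny and Fan \cite{cf}, completing work of Gaposhkin, proved that (\ref{had}) and $I(\omega_2(f,\cdot))<\infty$ make $\sum c_kf(n_kx)$ converge a.e.\ for all $(c_k)\in\ell^2$. For stationary sequences, such as $f(2^kx)$ in its natural order, the analogous hypothesis is the Maxwell--Woodroofe condition. Cuny \cite{cu} proved the LIL under it, and deduced its sharpness from an example of Peligrad and Utev \cite{pu}.

We show that $I(\omega)<\infty$ is the exact condition in Theorem A, where the sequence is not stationary and its order is arbitrary. We also determine how much smoothness can be traded for larger gaps.

\section{Results}

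A \emph{modulus} is a continuous, nondecreasing, subadditive function $\omega$ on $[0,1]$ which vanishes exactly at $0$. For $2\le p\le\infty$, let $H_p^\omega$ be the class of $f\in L^p$ satisfying (\ref{f}) and $\omega_p(f,t)=O(\omega(t))$; for $p=\infty$ we take $f$ continuous. We write $\log x=\max(1,\ln x)$, with $\log0=1$, while $\log_2$ has its usual meaning.

\begin{theorem}\label{th1}
Let $f$ satisfy (\ref{f}) and $I=I(\omega_2(f,\cdot))<\infty$, let $(n_k)$ satisfy (\ref{had}), and let $\sigma$ be a permutation of $\N$. Then, with an absolute constant $C$,
\begin{equation}\label{blil}
\limsup_{N\to\infty}\frac{\big|\sum_{k=1}^Nf(n_{\sigma(k)}x)\big|}{\sqrt{2N\log\log N}}\le C\Big(\|f\|+\frac{I}{\sqrt{\ln q}}\Big)\quad\textup{a.e.}
\end{equation}
If $(n_k)$ also satisfies {\rm(D)}, then (\ref{lil}) holds.
\end{theorem}

Bounded variation implies $\omega_2(f,t)=O(\sqrt t)$, so Theorem \ref{th1} contains Theorem A. It also covers all H\"older functions, and unbounded functions such as $\ln|2\sin\pi x|$. No moment beyond the second is assumed. The condition cannot be weakened, even if smoothness is measured in the uniform norm.

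\begin{theorem}\label{th2}
Let $\omega$ be a modulus with $I(\omega)=\infty$. Then there are $f\in H_\infty^\omega$ and an increasing sequence $(n_k)$ of positive integers with $n_{k+1}/n_k\to\infty$ such that
$$
\limsup_{N\to\infty}\frac{\big|\sum_{k=1}^Nf(n_kx)\big|}{\sqrt{2N\log\log N}}=\infty\quad\textup{a.e.}
$$
\end{theorem}

Thus, for each $2\le p\le\infty$, \emph{bounded variation in Theorem A can be replaced by $f\in H_p^\omega$ if and only if $I(\omega)<\infty$}. For $\omega(t)\asymp(\log1/t)^{-\alpha}$ this means $\alpha>1/2$. For
\begin{equation}\label{ll}
\omega(t)\asymp(\log1/t)^{-1/2}(\log\log1/t)^{-\beta}
\end{equation}
it means $\beta>1$.\\

Next we prescribe the size of the gaps. Let $1<q_1\le q_2\le\dots$, and consider sequences of positive integers with
\begin{equation}\label{gap}
n_{k+1}/n_k\ge q_k\qquad(k\ge1).
\end{equation}
Given a modulus $\omega$, put $\Omega(y)=\int_0^y\omega(2^{-v})v^{-1/2}dv$, so that $\Omega(\infty)=I(\omega)/\sqrt{\ln2}$. For $m\ge0$ and $\ve>0$ define
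$$
s_m=\log_2q_{2^m},\qquad \Omega_m=\Omega(2^ms_m),\qquad a_m=2^{m/2}\omega(2^{-2^ms_m}),
$$
$$
z_m(\ve)=\inf\big\{z\ge1:\ z\,\Omega(2^ms_m/z)^2\ge\ve s_m\log m\big\},\qquad\inf\emptyset=\infty.
$$
We need the conditions
\begin{gather}
\sum_m e^{-z_m(\ve)}<\infty\quad\text{for every }\ve>0,\tag{G}\\
\sum_{m\ge1}\frac{\Omega_m^2-\Omega_{m-1}^2}{s_m\log m}<\infty,\tag{B$_2$}\\
\sum_m\Big(\frac{a_m^2}{\log m}\Big)^{p/2}<\infty\qquad(2<p<\infty).\tag{B$_p$}
\end{gather}
Condition (B$_\infty$) is void.

\begin{theorem}\label{th3}
Let $\omega$ be a modulus, $2\le p\le\infty$, and $q_k\uparrow\infty$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Relation (\ref{lil}) holds for all $f\in H_p^\omega$, all $(n_k)$ satisfying (\ref{gap}) and all permutations $\sigma$.
\item[\rm(ii)] The same holds with $\sigma$ restricted to the identity.
\item[\rm(iii)] Conditions {\rm(G)} and {\rm(B$_p$)} hold.
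\end{itemize}
For $p<\infty$, condition {\rm(G)} in {\rm(iii)} can be replaced by
\begin{equation}\label{A}
\sum_{m\ge1} m^{-\ve s_m/\Omega_m^2}<\infty\quad\text{for every }\ve>0.
\end{equation}
\end{theorem}

Condition (G) controls the Gaussian fluctuations produced by the high frequencies of $f$; it holds, for instance, if $\Omega_m^2=o(s_m)$. Condition (B$_p$) controls rare large values. In concrete cases both are easy to evaluate.

\begin{corollary}\label{cor}
{\rm(a)} If $q_k=k+1$ and $\omega$ satisfies (\ref{ll}), then {\rm(i)} holds if and only if $\beta>1/2$.

{\rm(b)} Let $q_k=\exp(k^\gamma)$ and $\omega(t)\asymp(\log1/t)^{-\alpha}$, where $\alpha,\gamma>0$. For $p<\infty$, {\rm(i)} holds if and only if $\alpha(1+\gamma)>1/2$. For $p=\infty$, it holds if and only if $\alpha(1+\gamma)\ge1/2$.
\end{corollary}

For comparison, (\ref{gapo}) requires $p=\infty$ and $\alpha\gamma>1/2$ in case (b). Our criteria are exact for classes of functions and sequences; we do not characterize the individual pairs $f,(n_k)$ satisfying (\ref{lil}).\\

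We use Theorem A only for trigonometric polynomials. Our comparison with independent variables is a form of the classical Riesz product argument (cf.\ Meyer \cite{me}), and the doubly exponential frequency decomposition parallels the ones in \cite{cf,cu}. The counterexamples use well separated blocks of powers of 2, an idea of Erd\H{o}s \cite{erd}. The device in Lemma \ref{spike}, a rare digit pattern counted by every term of a block, is adapted from Ho \cite{ho}.

\section{Proofs}

We regard $(0,1)$ with Lebesgue measure as a probability space. Constants $C,c>0$ depend at most on $p$. The left side of (\ref{blil}) is denoted by $\Lambda(f)$, and the Hardy--Littlewood maximal function of $f$ by $f^*$.

Our first tool is a maximal inequality that does not depend on the order of the frequencies. For an integer $D\ge1$ and a trigonometric polynomial $F$ of degree at most $D$, let $F^\sharp$ have the Fourier coefficients $\hat F(j)/(1-|j|/(2D))$, $|j|\le D$. Then
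\begin{equation}\label{sharp}
\|F^\sharp\|_p\le C\|F\|_p,\qquad |F^\sharp|\le CF^*.
\end{equation}
Indeed, let $\psi(u)=2/(2-|u|)$ for $|u|\le1$ and $\psi(u)=2(2-|u|)_+$ otherwise. Then $F^\sharp$ is the convolution of $F$ with $\sum_j\psi(j/D)e^{2\pi ijx}$. Two summations by parts bound this kernel by $C\min(D,D^{-1}x^{-2})$ for $|x|\le1/2$, which gives (\ref{sharp}). For $\kappa>0$ put
$$
R_p(X,\kappa)=\E\min\big(|X|,\,|X|^{p+1}\kappa^{-p}\big)\quad(p<\infty),\qquad R_\infty=0.
$$

\begin{lemma}\label{block}
Let $\nu_1,\nu_2,\dots$ be a list of at most $n$ positive integers, in any order, such that of any two the larger is at least $Q$ times the smaller. Let $F$ be a real trigonometric polynomial of mean zero and degree at most $D$, with $\|F\|_p\le v$, where $2\le p\le\infty$. Let $h\le n$ be a positive integer with $Q^h\ge2D$. Then $M=\max_l|\sum_{k\le l}F(\nu_kx)|$ satisfies, for all $y>0$,
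\begin{equation}\label{bl}
\E(M-y)_+\le Cv\sqrt{nh}\,\exp\Big(-\frac{cy^2}{nhv^2}\Big)+Cn\,R_p(F^\sharp,y/h).
\end{equation}
\end{lemma}

\emph{Proof:~} First let $h=1$. Take variables $W_k$, independent of each other and of $x$, whose density is the Fej\'er kernel with coefficients $(1-|j|/(2D))_+$. Put $U_k=\nu_kx+W_k$ mod 1. For integers $j_k$, the expectation of $\exp(2\pi i\sum j_kU_k)$ vanishes unless all $|j_k|\le2D-1$ and $\sum j_k\nu_k=0$. These conditions force all $j_k=0$. Otherwise the largest $\nu$ with a nonzero coefficient would contribute at least $\nu$ in absolute value, and the others less than $(2D-1)\nu\sum_{i\ge1}(2D)^{-i}=\nu$.

So the $U_k$ are independent and uniform. The variables $X_k=F^\sharp(U_k)$ satisfy $\E(X_k\mid x)=F(\nu_kx)$. By Jensen's inequality it suffices to bound $\E(\max_l|\sum_{k\le l}X_k|-y)_+$.

For independent centered $Z_k$ and $r>2$, the Fuk--Nagaev inequality \cite[Corollary 1.8]{nag} and Etemadi's maximal inequality \cite{et} give
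\begin{equation}\label{fn}
\p\Big(\max_l\Big|\sum_{k\le l}Z_k\Big|>u\Big)\le C_ru^{-r}\sum_k\E|Z_k|^r+C_r\exp\Big(-\frac{c_ru^2}{\sum_k\E Z_k^2}\Big).
\end{equation}
For $p<\infty$, split $X_k$ according to whether $|X_k|\le y$, and center both parts. The large parts contribute at most $2n\E|X_1|1_{\{|X_1|>y\}}$. For the small parts, use (\ref{fn}) with $r=p+1$ and integrate over $u>y$. This gives (\ref{bl}). For $p=\infty$, use Hoeffding's inequality instead of the Fuk--Nagaev inequality, without truncation.

For general $h$, rank the $\nu_k$ by size and split the list into $h$ sublists according to the rank mod $h$. Each sublist has at most $\lceil n/h\rceil\le2n/h$ terms, with ratios at least $2D$. Since $M$ is at most the sum of the $h$ corresponding maxima, we apply the case already proved with $y/h$ and add. \qquad$\square$\\

We next reformulate the conditions of Theorem \ref{th3}. For now $(q_k)$ is allowed to be bounded. The monotonicity of $\omega$ gives
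\begin{equation}\label{om1}
\tfrac12\sqrt{2y}\,\omega(2^{-2y})\le\Omega(2y)-\Omega(y)\le\sqrt y\,\omega(2^{-y}),\qquad\Omega(2y)\le\sqrt2\,\Omega(y).
\end{equation}
With $w_j=\omega(2^{-2^j})$, $j\in\Z$, it follows that
\begin{equation}\label{om2}
\sum_{j\le J}2^{j/2}w_j\le2\,\Omega(2^J),\qquad\Omega(y)\le\sum_{2^j<y}2^{j/2}w_j.
\end{equation}
Let $L_m$ be the largest power of 2 not exceeding $\log m$, and put
$$
t_m=\lfloor\log_2s_m\rfloor,\qquad J_m=t_m+m,\qquad\rho_m=2^{t_m}L_m,\qquad\phi_m=\sqrt{2^mL_m}.
$$
For $p<\infty$ we partition $\{0,1,\dots\}$ into consecutive finite intervals $\Gamma_1,\Gamma_2,\dots$. If $p=2$, these are the maximal intervals on which $\rho_m$ is constant. If $p>2$, they are the singletons. In both cases $t_m$ and $L_m$ are constant on $\Gamma_r$. Let $m_r=\max\Gamma_r$, and for a nonnegative sequence $b=(b_m)_{m\ge0}$ define
$$
[b]=\bigg(\sum_r\Big(\sum_{m\in\Gamma_r}\frac{b_m}{\sqrt{L_m}}\Big)^p\bigg)^{1/p}.
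$$
The set $\Gamma_r+u$ meets only intervals $\Gamma_{r'}$ with $|r'-r|\le|u|$, and $L_{m+u}\le2(1+|u|)L_m$. Hence, with $b_m=0$ for $m<0$,
\begin{equation}\label{shift}
[(b_{m+u})_m]\le C(1+|u|)^2\,[b]\qquad(u\in\Z).
\end{equation}

\begin{lemma}\label{B}
For $p<\infty$, condition {\rm(B$_p$)} is equivalent to $[a]<\infty$, and it implies $\sum_m(a_m^2/\log m)^{p/2}<\infty$. For $p=2$ it is also equivalent to $\sum_r\Omega_{m_r}^2/\rho_{m_r}<\infty$.
\end{lemma}

\emph{Proof:~} Only the equivalences for $p=2$ need proof. Since $\rho_m\le s_m\log m\le4\rho_m$, condition (B$_2$) says that $\sum_r(\Omega_{m_r}^2-\Omega_{m_{r-1}}^2)/\rho_{m_r}<\infty$. As $\rho_{m_r}\ge2\rho_{m_{r-1}}$, this holds if and only if $x_r=\Omega_{m_r}/\sqrt{\rho_{m_r}}$ is square summable. Put $y_r=(\Omega_{m_r}-\Omega_{m_{r-1}})/\sqrt{\rho_{m_r}}$. Then $y_r\le x_r\le y_r+x_{r-1}/\sqrt2$, so $(x_r)\in\ell^2$ if and only if $(y_r)\in\ell^2$. Finally, by (\ref{om1}) and the definition of $\Omega$,
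\begin{equation}\label{incr}
\tfrac12\sqrt{s_m}\,a_m\le\Omega_m-\Omega_{m-1}\le3\sqrt{s_m}\,a_{m-1}.
\end{equation}
Together with (\ref{shift}), this shows that $(y_r)\in\ell^2$ if and only if $[a]<\infty$. \qquad$\square$

\begin{lemma}\label{G}
Condition (\ref{A}) implies {\rm(G)}. The converse holds if $p<\infty$ and {\rm(B$_p$)} is satisfied.
\end{lemma}

\emph{Proof:~} The first claim follows from $z_m(\ve)\ge\ve s_m\log m/\Omega_m^2$. For the second, fix $\ve$ and put $\zeta_m=4\ve s_m\log m/\Omega_m^2$. Let $1\le v\le m$ be integers with $\zeta_m\le2^v<z_m(\ve)$, and write $\lambda=(\ve2^{-v}\log m)^{1/2}$. Then $\Omega_m\ge2\lambda\sqrt{s_m}$ and $\Omega(2^{m-v}s_m)\le\lambda\sqrt{s_m}$. By (\ref{om1}),
$$
\lambda\le\sum_{i=m-v}^{m-1}2^{i/2}\omega(2^{-2^is_m})\le\sum_{i=m-v}^{m-1}a_i.
$$
Thus $a_i^2/\log i\ge\ve2^{-v}v^{-2}$ for some $i\in[m-v,m)$. By Lemma \ref{B}, for given $v$ this happens for $O(v^{p+1}2^{vp/2})$ values of $m$. By (G), only $O(e^{2^v})$ values of $m$ satisfy $z_m(\ve)\le2^v$. Therefore $\#\{m:\zeta_m\le2^v\}=O(e^{2^v})$, and so $\sum_me^{-3\zeta_m}<\infty$. Since $\ve$ is arbitrary, (\ref{A}) follows. \qquad$\square$\\

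For $j\ge0$ let $P_jf$ be the convolution of $f$ with the Jackson kernel of the largest degree not exceeding $D_j=2^{2^j-1}$. For $j<0$ put $P_jf=0$. Jackson's theorem and the standard kernel bounds give, for $f$ of mean zero,
\begin{equation}\label{jack}
\|f-P_jf\|_p\le C\omega_p(f,2^{-2^j}),\qquad\|P_jf\|_p\le\|f\|_p,\qquad|P_jf|\le Cf^*.
\end{equation}
The next lemma is the main upper bound.

\begin{lemma}\label{upper}
Let $2\le p\le\infty$. Assume (\ref{f}), (\ref{gap}), $\omega_p(f,\cdot)\le\omega$ and {\rm(B$_p$)}. Let $\lambda>0$. Suppose that for large $m$ there are numbers $z_m\ge1$ and integers $0\le l_m\le m$ such that
\begin{equation}\label{hyp}
\sum_me^{-z_m}<\infty,\qquad z_m\,\Omega(2^{l_m}s_m)^2\le\lambda^2s_m\log m,
\end{equation}
where $l_m=m$ if $p<\infty$, and $2^{m-l_m}\le2z_m$ if $p=\infty$. Then $\Lambda(f)\le C(\|f\|+\lambda)$ a.e.\ for every permutation $\sigma$.
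\end{lemma}

\emph{Proof:~} We may assume $\|f\|>0$. Put
$$
E_m=\{k:\ 2^m\le\min(k,\sigma(k))<2^{m+1}\},\qquad M_m(F)=\max_N\Big|\sum_{k\in E_m,\,k\le N}F(n_{\sigma(k)}x)\Big|.
$$
For $N<2^{m+1}$ the disjoint sets $E_0,\dots,E_m$ cover $\{1,\dots,N\}$, and $\sum_{i\le m}\phi_i\le4\phi_m$. So it suffices to prove
\begin{equation}\label{goal}
\limsup_{m\to\infty}M_m(f)/\phi_m\le C(\|f\|+\lambda)\quad\text{a.e.}
\end{equation}
Lemma \ref{block} applies to $M_m$ with $n=2^{m+1}$ and $Q=2^{2^{t_m}}$, because $|E_m|\le2^{m+1}$ and $\sigma(k)\ge2^m$ on $E_m$. Write $t=t_m$, $l=l_m$, $F_j=P_{j+1}f-P_jf$, and decompose
$$
f=P_tf+\sum_{i=0}^{l-1}F_{t+i}+(f-P_{t+l}f).
$$
Let $\theta_i=2^{i/2}w_{t+i}$ and $\Theta_m=\sum_{i=0}^l\theta_i$. By (\ref{om2}) and (\ref{hyp}),
\begin{equation}\label{theta}
\Theta_m\le3\,\Omega(2^ls_m)/\sqrt{s_m},\qquad z_m\Theta_m^2\le18\lambda^2L_m.
\end{equation}
Also $\theta_i\le\sqrt2\,a_{i-1}$ for $0\le i\le m$, where $a_{-1}=\omega(1)$. We shall use twice the estimate
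\begin{equation}\label{geo}
\sum_m2^{m/2}R_2(X,2^{m/2}\kappa)\le C\kappa^{-1}\E X^2.
\end{equation}
It follows by summing $u\min(|X|,|X|^3u^{-2})=X^2\min(u/|X|,|X|/u)$ over $u=2^{m/2}\kappa$. Below, $A\ge1$ is a sufficiently large constant depending only on $p$.

\emph{Low frequencies.} Apply Lemma \ref{block} to $P_tf$ with exponent 2, $D=D_t$, $h=1$, $v=\|f\|$ and $y=A\|f\|\phi_m$. (If $t<0$, then $P_tf=0$.) By (\ref{sharp}) and (\ref{jack}) we have $|(P_tf)^\sharp|\le Cf^{**}\in L^2$. Thus
$$
\E\big(M_m(P_tf)/\phi_m-A\|f\|\big)_+\le C\|f\|m^{-2}+C2^{m/2}R_2(Cf^{**},2^{m/2}\|f\|).
$$
This is summable by (\ref{geo}). Hence $\limsup M_m(P_tf)/\phi_m\le A\|f\|$ a.e.

\emph{High frequencies.} The triangle inequality gives
$$
\|M_m(f-P_{t+l}f)\|_p/\phi_m\le C2^mw_{t+l}/\phi_m=C2^{(m-l)/2}\theta_l/\sqrt{L_m}.
$$
For $p=\infty$ this is at most $C\lambda$, by (\ref{theta}). For $p<\infty$ it is at most $Ca_{m-1}/\sqrt{L_m}$, which lies in $\ell^p$ by Lemma \ref{B}. In that case $M_m(f-P_{t+l}f)/\phi_m\to0$ a.e.

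\emph{Middle frequencies.} If $2<p<\infty$, fix $\eta>0$ such that $\eta'=p/2-1-\eta(p-1)>0$. Otherwise let $\eta=1$. Apply Lemma \ref{block} to each nonzero $F_{t+i}$ with $D=D_{t+i+1}$, $h=2^{i+1}$, $v=Cw_{t+i}$ and
$$
y=y_i=\lambda\phi_m\big(A\theta_i/\Theta_m+2^{-\eta(m-i)}\big).
$$
Since $\sum_iy_i\le C\lambda\phi_m$, relation (\ref{goal}) will follow from
\begin{equation}\label{mid}
\sum_m\phi_m^{-1}\sum_{0\le i<l_m}\E\big(M_m(F_{t_m+i})-y_i\big)_+<\infty.
\end{equation}
By (\ref{theta}), the exponential terms of (\ref{bl}) contribute to the $m$th summand at most
$$
C\Theta_mL_m^{-1/2}\exp(-cA^2\lambda^2L_m/\Theta_m^2)\le C\lambda e^{-z_m}.
$$
This settles $p=\infty$. For $p<\infty$ it remains to sum $K_{m,i}=2^m\phi_m^{-1}R_p(F_{t+i}^\sharp,y_i/2^{i+1})$.

If $p>2$, then $R_p(X,\kappa)\le\kappa^{1-p}\E|X|^p$ and $y_i\ge\lambda\phi_m2^{-\eta(m-i)}$ give
$$
K_{m,i}\le C\lambda^{1-p}\Big(\frac{\theta_i}{\sqrt{L_m}}\Big)^p2^{-\eta'(m-i)}\le C\lambda^{1-p}\Big(\frac{a_{i-1}}{\sqrt{L_i}}\Big)^p2^{-\eta'(m-i)}.
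$$
By (B$_p$) this is summable over $0\le i<m$.

If $p=2$, fix $r$. For $m\in\Gamma_r$, the objects $t$, $L=L_m$, $\theta_i$ and $F_{t+i}$ do not depend on $m$, and $\Theta_m\le T:=\Theta_{m_r}$. Hence $y_i/2^{i+1}\ge2^{m/2}\kappa_i$ with $\kappa_i=\lambda\sqrt L\,\theta_i/(2^{i+1}T)$. By (\ref{geo}) and (\ref{theta}),
$$
\sum_{m\in\Gamma_r}\sum_{i<m}K_{m,i}\le\sum_{0\le i<m_r}\frac{Cw_{t+i}^2}{\sqrt L\,\kappa_i}\le\frac{CT}{\lambda L}\sum_{0\le i<m_r}\theta_i\le\frac{CT^2}{\lambda L}\le\frac{C\,\Omega_{m_r}^2}{\lambda\rho_{m_r}}.
$$
The sum over $r$ is finite by Lemma \ref{B}. This proves (\ref{mid}). \qquad$\square$\\

\emph{Proof of Theorem \ref{th1}:~} We may assume $\|f\|>0$. Take $q_k=q$, $p=2$ and $\omega=\omega_2(f,\cdot)$. The sequence $\Omega_m$ is bounded, so (B$_2$) holds. Lemma \ref{upper} with $z_m=2\log m$ and $\lambda^2=2\,\Omega(\infty)^2/\log_2q=2I^2/\ln q$ gives (\ref{blil}).

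Now put $f_j=f-P_jf$. Then $\|f_j\|\to0$ and $\omega_2(f_j,t)\le2\min(\omega(t),\|f_j\|)$. By dominated convergence, $I(\omega_2(f_j,\cdot))\to0$, so (\ref{blil}) gives $\Lambda(f_j)\to0$ a.e. Under (D), Theorem A gives (\ref{lil}) for each $P_jf$. Letting $j\to\infty$ yields (\ref{lil}) for $f$. \qquad$\square$\\

\emph{Proof of {\rm(iii)}$\Rightarrow${\rm(i)} in Theorem \ref{th3}:~} We check that (\ref{hyp}) can be satisfied for every $\lambda>0$. For $p<\infty$, take $z_m=\lambda^2s_m\log m/\Omega_m^2$ and use Lemma \ref{G}. For $p=\infty$, take
$$
z_m=\min(z_m(\lambda^2),2\log m),\qquad l_m=m-\lceil\log_2z_m\rceil.
$$
Here $z_m(\lambda^2)>1$ for large $m$, so $z_m\Omega(2^ms_m/z_m)^2\le\lambda^2s_m\log m$ by continuity.

After scaling $f$ we have $\omega_p(f,\cdot)\le\omega/2$, and hence $\omega_p(f-P_jf,\cdot)\le\omega$. Lemma \ref{upper} with $\lambda\to0$ gives $\Lambda(f-P_jf)\le C\|f-P_jf\|$ a.e. Since $q_k\to\infty$, Theorem A applies to $P_jf$. Letting $j\to\infty$ proves (i). \qquad$\square$\\

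We come to the counterexamples. From now on $q_k\uparrow\infty$ and $\sigma$ is the identity. The following lemma lets us work with functions of the binary digits of $x$.

\begin{lemma}\label{smooth}
Let $2\le p\le\infty$ and $j_0\ge1$. For $j\ge j_0$, let $G_j$ be a mean zero function of the first $2^j$ binary digits, and assume
\begin{equation}\label{tail}
\sum_{i\ge j}\|G_i\|_p\le Kw_{j+2}\qquad(j\ge j_0).
\end{equation}
Put $g=\sum_jG_j$. Then there is $f\in H_p^\omega$ with $\|f\|\le Kw_{j_0}$ such that $\Lambda(f)\ge\Lambda(g)-2Kw_{j_0}$ a.e.\ for every $(n_k)$ satisfying (\ref{gap}).
\end{lemma}

\emph{Proof:~} Let $B_j=2^{2^j}$, so that $w_{j+2}=\omega(B_j^{-4})$. Let $\bar G_j(x)$ be the average of $G_j$ over $[x,x+B_j^{-2}]$, and put $f=\sum_j\bar G_j$. We have $\|\bar G_j\|_p\le\|G_j\|_p$ and $\|\bar G_j'\|_p\le2B_j^2\|G_j\|_p$. In particular $\|f\|\le Kw_{j_0}$. Subadditivity gives $\omega(u)/u\le2\omega(t)/t$ for $t\le u$. So for $t\le B_j^{-4}$,
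$$
\omega_p(\bar G_j,t)\le2KtB_j^2\,\omega(B_j^{-4})\le4KB_j^{-2}\omega(t).
$$
By (\ref{tail}), the $j$ with $B_j^{-4}<t$ together contribute at most $2K\omega(t)$ to $\omega_p(f,t)$. Hence $f\in H_p^\omega$.

Since $G_j$ is constant on the dyadic intervals of length $1/B_j$, we have $\omega_2(G_j,t)\le2(B_jt)^{1/2}\|G_j\|$. It follows that $\|G_j-\bar G_j\|\le2B_j^{-1/2}\|G_j\|$, and
$$
\omega_2(G_j-\bar G_j,t)\le4\|G_j\|\min\big(B_j^{-1/2},(B_jt)^{1/2}\big)\le4\|G_j\|\,t^{1/4}.
$$
So Theorem \ref{th1} applies to $\pm(g-f)$ and gives $\Lambda(g-f)=\|g-f\|\le2Kw_{j_0}$ a.e. \qquad$\square$\\

Both constructions use sequences of the same form. For $m\ge1$ write $n=2^{m-1}$, $\tau=\max(1,2^{t_m+1})$ and
$$
Y_m(G)=\sum_{k=0}^{n-1}G(2^{\tau k}x).
$$
For large $m$ we have $n\tau=2^{J_m}$. Suppose that functions $g_m$, each depending on finitely many digits, are given. Let $n_1=1$, and let the $n_k$ with $2^{m-1}<k\le2^m$ be the numbers $2^{e_m+\tau i}$, $0\le i<n$. If the integers $e_m$ grow fast enough, then (\ref{gap}) holds, and the sums
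\begin{equation}\label{ind}
\sum_{2^{m-1}<k\le2^m}g_m(n_kx)\qquad(m\ge1)
\end{equation}
depend on disjoint sets of digits. These sums are then independent, and the $m$th is distributed as $Y_m(g_m)$.

\begin{lemma}\label{maj}
For every $j_0\ge1$ there are $f\in H_\infty^\omega$ with $\|f\|\le w_{j_0}$ and a sequence satisfying (\ref{gap}) such that
$$
\Lambda(f)\ge c\sqrt\ve-2w_{j_0}\quad\text{a.e.}
$$
for every $\ve>0$ with $\sum_me^{-z_m(\ve)}=\infty$. Here $c>0$ is absolute.
\end{lemma}

\emph{Proof:~} We first note that a sum $S$ of $N$ independent signs, each of mean at least $\eta\ge0$, satisfies
\begin{equation}\label{sg}
\E\sgn S\ge c\min(1,\eta\sqrt N).
\end{equation}
By monotonicity we may assume that all means equal $\eta\le\frac12N^{-1/2}$. If $S_0$ is a sum of $N$ fair signs, the left side then equals $(1-\eta^2)^{N/2}\,\E\sinh(|S_0|\operatorname{artanh}\eta)\ge\frac12\eta\,\E|S_0|$. This gives (\ref{sg}).

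Let $\xi_l=\pm1$ be the sign given by the $l$th binary digit. Let $\tilde w_j$ be the largest number $2^i$, $i\in\Z$, not exceeding $w_{j+2}$. Put
$$
d_j=\tilde w_j-\tilde w_{j+1},\qquad G_j=d_j\sgn(\xi_1+\dots+\xi_{2^j}),\qquad g=\sum_{j\ge j_0}G_j.
$$
Then (\ref{tail}) holds with $p=\infty$ and $K=1$. Given $m$, write $J=J_m$, and let $j_1$ be the least $j>J$ with $d_j>0$. Because the $\tilde w_j$ are powers of 2, we have $d_{j_1}\ge\frac12\sum_{j>J}d_j$. Let $g_m$ be a partial sum of $g$ which extends beyond $j_1$ and satisfies $\|g-g_m\|_\infty\le2^{-m}$. Choose $(n_k)$ as in (\ref{ind}).

Now let $\sum_me^{-z_m(\ve)}=\infty$. The series still diverges over those $m$ for which $z=z_m(\ve)\le2\log m$. Consider a large such $m$, and put
$$
y=2^J/z,\qquad V=\sum_{j\ge j_0}d_j\min\big(1,\sqrt{2^j/y}\big),\qquad Y=Y_m(g_m).
$$
By (\ref{om1}) and the definition of $z$, we have $\Omega(y)^2\ge\ve s_m\log m/(2z)\ge\ve s_m/4$, which tends to infinity. On the other hand, (\ref{om2}) and $w_{j+2}\le2\sum_{i\ge j}d_i$ give
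$$
\Omega(y)\le O(1)+2\sum_{j\ge j_0,\ 2^j<y}2^{j/2}w_{j+2}\le O(1)+16\sqrt y\,V,
$$
where $O(1)$ is independent of $m$. Thus for large $m$,
\begin{equation}\label{V}
nV\ge\frac{n\,\Omega(y)}{32\sqrt y}\ge c\sqrt\ve\,\phi_m.
\end{equation}

We bias the digits with the probability density $\varrho=\prod_l(1+\eta_l\xi_l)$, where
$$
\eta_l=\tfrac13y^{-1/2}\quad(l\le2^{J+1}),\qquad\eta_l=\tfrac132^{-j_1/2}\quad(2^{J+1}<l\le2^{j_1+1}),
$$
and $\eta_l=0$ otherwise. Since $\sum\eta_l^2\le4z/9$, we have $\|\varrho\|^4\le e^z$. Under $\varrho$ the signs $\xi_l$ are independent with means $\eta_l$. For $k<n$, the function $G_j(2^{\tau k}x)$ uses only digits up to $2^J+2^j$. Apply (\ref{sg}) with $\eta=\frac13y^{-1/2}$ for $j\le J$, with $\eta=\frac132^{-j_1/2}$ for $j=j_1$, and with $\eta=0$ for the other $j$. This gives $\E(\varrho Y)\ge c_1nV$ with an absolute $c_1>0$.

The terms of $Y_m(G_j)$ with $k$ in one residue class mod $h=\min(n,\lceil2^j/\tau\rceil)$ are independent. Hence $\|Y_m(G_j)\|_4\le Cd_j\sqrt{nh}$. Since $h\le1+n\min(1,2^j/y)$, we get from (\ref{V}), for large $m$,
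$$
\|Y\|_4\le C(w_{j_0}\sqrt n+nV)\le CnV.
$$
By H\"older's inequality,
$$
c_1nV\le\E(\varrho Y)\le\tfrac12c_1nV+\|\varrho\|\,\|Y\|_4\,\p\big(Y>\tfrac12c_1nV\big)^{1/4}.
$$
Therefore $\p(Y>c\sqrt\ve\,\phi_m)\ge ce^{-z_m(\ve)}$. By the second Borel--Cantelli lemma, for almost every $x$ the sum (\ref{ind}) exceeds $c\sqrt\ve\,\phi_m$ infinitely often. Replacing $g_m$ by $g$ changes this sum by at most 1. Thus $\Lambda(g)\ge c\sqrt\ve$ a.e., and Lemma \ref{smooth} supplies $f$. \qquad$\square$

\begin{lemma}\label{spike}
Let $2\le p<\infty$, and suppose that {\rm(B$_p$)} fails. Then there are $f\in H_p^\omega$ and a sequence satisfying (\ref{gap}) such that $\Lambda(f)=\infty$ on a set of positive measure.
\end{lemma}

\emph{Proof:~} Put $d_m=w_{J_m+2}-w_{J_{m+1}+2}$ and $b_m=2^{m/2}d_m$. Then
$$
a_{m+2}\le2^{1+m/2}w_{J_m+2}=2\sum_{u\ge0}2^{-u/2}b_{m+u}.
$$
Lemma \ref{B} and (\ref{shift}) therefore give $[b]=\infty$. Let $A_r=\sum_{m\in\Gamma_r}b_m$, and choose $\lambda_r\to\infty$ so slowly that the numbers
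$$
\pi_r=\min\Big(1,\ \big(A_r/(\lambda_r\sqrt{L_{m_r}})\big)^p\Big)
$$
have a divergent sum. We keep only large $r$ with $\pi_r\ge2^{-m_r}$; the sum over these still diverges.

Fix such an $r$, write $\mu=m_r$, and let $n,\tau$ be the parameters of the $\mu$th block. Choose the integer $\ell$ with $\pi_r/2<2^{\mu-\ell}\le\pi_r$, so that $\mu\le\ell\le2\mu$. Let $\chi_u$ be the indicator that the digits in positions $\tau u+1,\dots,\tau u+\ell$ read $10\dots0$. Two occurrences of this word cannot overlap. So a product of $k$ distinct $\chi_u$ has expectation at most $2^{-\ell k}$. For $U\le2^\ell$, all factorial moments of $\sum_{0\le u<U}\chi_u$ are therefore at most $U2^{-\ell}$, and its $L^p$ norm is at most $C(U2^{-\ell})^{1/p}$. For $m\in\Gamma_r$ put $U_m=2^{m-2}$ and
$$
G_{J_m}=d_m(U_m2^{-\ell})^{-1/p}\sum_{0\le u<U_m}(\chi_u-2^{-\ell}),\qquad g_\mu=\sum_{m\in\Gamma_r}G_{J_m}.
$$
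All $G_j$ and $g_m$ not defined in this way are zero. From $L_m=L_\mu$ we get $\mu\le m^2$. So for large $r$ the function $G_{J_m}$ uses only digits up to $\tau U_m+\ell\le2^{J_m-1}+2m^2\le2^{J_m}$. Also $\|G_{J_m}\|_p\le Cd_m$, so (\ref{tail}) holds.

We can write $Y_\mu(g_\mu)=\sum_u\gamma_u(\chi_u-2^{-\ell})$, where $\gamma_u\ge0$, $\sum_u\gamma_u=nH$, and $\gamma_u=H$ for $n/2\le u<n$. Here
$$
H=\sum_{m\in\Gamma_r}d_mU_m(U_m2^{-\ell})^{-1/p}\ge\tfrac14A_r2^{\mu/2}\pi_r^{-1/p}\ge\tfrac14\lambda_r\phi_\mu.
$$
For the first inequality, note that $H=\frac12A_r2^{\ell/2}$ if $p=2$, and that $\Gamma_r=\{\mu\}$ if $p>2$. If $\chi_u=1$ for some $u\in[n/2,n)$, then $Y_\mu(g_\mu)\ge H(1-n2^{-\ell})\ge H/2$. By Bonferroni's inequality this event has probability at least $n2^{-\ell}/4\ge\pi_r/16$. Choose $(n_k)$ as in (\ref{ind}). By the second Borel--Cantelli lemma, for almost every $x$ there are infinitely many $\mu=m_r$ with
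\begin{equation}\label{big}
\Big|\sum_{2^{\mu-1}<k\le2^\mu}g_\mu(n_kx)\Big|\ge\tfrac18\lambda_r\phi_\mu.
\end{equation}

Finally let $g=\sum_r\pm g_{m_r}$ with independent fair signs. For almost every $x$ this series converges absolutely at all points $n_kx$. If (\ref{big}) holds for $x$ and $r$, then, whatever the other signs are, it holds with $g$ in place of $g_\mu$ for at least one value of the $r$th sign. By Fatou's lemma, for almost every $x$ we have $\Lambda(g)(x)=\infty$ with probability at least $1/2$. By Fubini's theorem, some choice of signs gives $\Lambda(g)=\infty$ on a set of positive measure. The signs do not affect (\ref{tail}), so Lemma \ref{smooth} supplies $f$. \qquad$\square$\\

\emph{End of the proof of Theorem \ref{th3}:~} Clearly (i) implies (ii). If (ii) holds, then applying it to $\pm f$ gives $\Lambda(f)=\|f\|$ a.e.\ for all $f\in H_p^\omega$. Since $H_\infty^\omega\subset H_p^\omega$, Lemma \ref{maj} with $j_0$ large shows that (G) holds. Lemma \ref{spike} shows that (B$_p$) holds. The last assertion of the theorem is Lemma \ref{G}. \qquad$\square$\\

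\emph{Proof of Theorem \ref{th2}:~} Since $\Omega(\infty)=\infty$, we can choose $2\le q_k\uparrow\infty$ so slowly that $s_m=o(\Omega(2^m/\log m)^2)$. For every $\ve>0$ we then have $z_m(\ve)\le\log m$ for large $m$, so $\sum_me^{-z_m(\ve)}=\infty$. Lemma \ref{maj} with $j_0=1$ and $\ve\to\infty$ gives $\Lambda(f)=\infty$ a.e. \qquad$\square$\\

\emph{Proof of Corollary \ref{cor}:~} The classes shrink as $\alpha$ or $\beta$ grows, so we may assume $\beta<1$ and $\alpha<1/2$. By Lemma \ref{B}, (B$_2$) implies every (B$_p$).

In (a) we have $s_m\asymp m$, $a_m\asymp m^{-1/2-\beta}$, and $\Omega(y)\asymp(\log y)^{1-\beta}$ for $y\ge1$. If $\beta>1/2$, then $\Omega_m^2=o(s_m)$, and by (\ref{incr}) the terms of (B$_2$) are $O(m^{-2\beta})$. If $\beta\le1/2$, then $z_m(\ve)\le\log m$ for small $\ve$ and large $m$, so (G) fails.

In (b) we have $\Omega(y)\asymp\min(y^{1/2},y^{1/2-\alpha})$ and $\Omega_m^2/s_m\asymp a_m^2\asymp2^{m(1-2\alpha(1+\gamma))}$. Thus (G) and (B$_2$) hold if $\alpha(1+\gamma)>1/2$, and (G) fails if $\alpha(1+\gamma)<1/2$. In the case of equality, (B$_p$) fails for all $p<\infty$. Condition (G) then holds, because $z\,\Omega(2^ms_m/z)^2/s_m=O(z^{2\alpha})$ and hence $z_m(\ve)/\log m\to\infty$. \qquad$\square$

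\end{document}
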